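\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Syzygies over Boundary Algebras of Positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{exIntro}[thmIntro]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathsf T}
\newcommand{\cn}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\maketitle

\begin{abstract}
The arrows and the minimal relations of the boundary algebra of a connected positroid are known. They give the first two steps in the minimal projective resolutions of the simple modules. We determine the terms of these resolutions in every degree. The multiplicities count crossings of an explicit curve, on the conjugate surface of a dimer model, as it is moved by a product of Dehn twists. A description of the same kind holds in high degrees for every finitely generated graded module. We deduce that all such modules have rational Poincar\'e series and that their Betti numbers grow either at most linearly or exponentially. Exponential growth occurs exactly when the product of twists has a pseudo-Anosov component.
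\end{abstract}

\section{Introduction}

A consistent dimer model $Q$ in a disk determines a connected positroid, a \emph{dimer algebra} $A$, and a \emph{boundary algebra} $B=eAe$, where $e$ is the sum of the idempotents at the boundary vertices. The algebra $B$ depends only on the positroid. For a uniform positroid, Baur--King--Marsh~\cite{BKM} identified it with the algebra used by Jensen--King--Su~\cite{JKS} to categorify the Grassmannian. In general, Pressland~\cite{Pr} showed that the Gorenstein-projective modules over its completion categorify the cluster structure of Galashin--Lam~\cite{GL} on the positroid variety. Syzygies are important in this theory, since they realize the twist automorphism~\cite{CKP}.

Berggren and Serhiyenko~\cite{BS} read off the arrows of $B$ from the decorated permutation, and they presented $B$ by an ideal defined through a cancellative closure. Berggren and Boretsky~\cite{BB} then found the minimal relations. If $S_u$ denotes the simple module at a boundary vertex $u$, these results compute $\Ext^i_B(S_u,S_v)$ for $i=1$ and $i=2$. For uniform positroids the resolutions are eventually periodic; see~\cite{BaBo}. For other positroids and $i\geq3$, the only description we know is the general formula expressing these groups as the cohomology of intervals in a poset~\cite{Ci,IZ}, which leaves that cohomology to be found. In this paper we compute $\Ext^i_B(S_u,S_v)$ for all $i$ and all connected positroids on at least three elements.

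Every path from $u$ to $v$ is equivalent to a minimal path followed by $m\geq0$ face-paths, and $m$ is called its \emph{c-value}. This grades the minimal projective resolution of $S_u$. Let $\beta_{i,m}(u,v)$ be the number of generators of its $i$th term which lie at $v$ and have c-value $m$, so that
\[\dim\Ext^i_B(S_u,S_v)=\sum_{m\geq0}\beta_{i,m}(u,v).\]
In particular, $\beta_{1,m}(u,v)$ counts arrows and $\beta_{2,m}(u,v)$ counts minimal relations.

Each vertex $q$ of $Q$ gives a curve $c_q$ on the \emph{conjugate surface} $\Sigma$ of $Q$. It is closed if $q$ is internal, and is an arc otherwise. We work with \emph{graded curves}, which are reduced paths in the graph dual to $Q$ with an integer on each edge. The \emph{flip} at an internal vertex $q$ is the Dehn twist about $c_q$, and the flip at a boundary vertex changes only the integers. The \emph{essential passages} of a curve at $v$ are the places where it crosses $c_v$. Section~\ref{sec:curves} defines all of this by elementary rules on words in the arrows of $Q$.

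\begin{thmIntro}[Theorem~\ref{thm:simple}]\label{A}
Fix a boundary vertex $u$. Number the vertices $q_1=u,q_2,\dots,q_N$ so that each vertex comes after all others on the minimal paths from $u$ to it. Starting with the arc $c_u$, flip at $q_2,\dots,q_N$, reconnect the result near $u$ as in Definition~\ref{defn:surgery}, and then flip at $q_2,\dots,q_N,q_1,q_2,\dots$ indefinitely. For $(v,m)\neq(u,0)$, the number $\beta_{i,m}(u,v)$ equals the number of essential passages of degree $i-1$ at $v$ immediately after the $m$th visit to $v$. Visits are counted from $0$, and the start is the $0$th visit to $u$.
\end{thmIntro}

One full round of flips acts on curves as a mapping class $\varphi$ of $\Sigma$, the product of the Dehn twists about the internal curves $c_q$. We show in Proposition~\ref{prop:general} that $\varphi$ governs the resolution of every finitely generated graded $B$-module $M$ in high degrees. Write $\beta_i(M)$ for the number of generators of the $i$th term of the minimal resolution of $M$.

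\begin{thmIntro}[Theorem~\ref{thm:rational}]\label{B}
For every finitely generated graded $B$-module $M$, the Poincar\'e series $\sum_i\beta_i(M)z^i$ is a rational function. So is its refinement by vertex and internal degree.
\end{thmIntro}

\begin{thmIntro}[Theorem~\ref{thm:growth}]\label{C}
Either $\beta_i(M)$ is eventually a quasi-polynomial in $i$ of degree at most one, or it grows exponentially. The second case occurs for some $M$ if and only if $\varphi$ has a pseudo-Anosov component. In that case the largest dilatation of such a component equals
\[\limsup_{m\to\infty}\Big(\sum_{i,u,v}\beta_{i,m}(u,v)\Big)^{1/m}.\]
\end{thmIntro}

\begin{exIntro}
Let $n=2s$, and let $\pi$ send $j\mapsto j+3$ for odd $j$ and $j\mapsto j-3$ for even $j$, modulo $n$. For $s=3$ this is the uniform positroid, and the Betti numbers are bounded. For $s=4$ some simple module has unbounded Betti numbers of linear growth. For $s\geq5$ the growth is exponential, and the rate $\lambda$ in Theorem~\ref{C} satisfies $\lambda+\lambda^{-1}=s-2$. See Example~\ref{ex:flower}.
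\end{exIntro}

Our results hold over any field, and Theorem~\ref{A} shows that the numbers $\beta_{i,m}(u,v)$ do not depend on the field. We determine the terms of the resolutions but give no formula for their differentials, and we do not treat modules which admit no grading.

Several ideas come from earlier work. The conjugate surface is that of~\cite{FHKV,GK}, and Bocklandt~\cite{Bo} related curves on it to matrix factorizations over dimer algebras. The comparison of twist functors with Dehn twists goes back to Khovanov--Seidel~\cite{KS}. Our way of encoding complexes by graded curves follows Haiden--Katzarkov--Kontsevich~\cite{HKK}.

The paper is organized as follows. Section~\ref{sec:back} recalls dimer models and describes their covering posets near a point. Section~\ref{sec:curves} introduces graded curves and flips. In Section~\ref{sec:betti} we show that flips compute resolutions and prove Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proven in Section~\ref{sec:series}.

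\section{Dimer Model Background}\label{sec:back}

We fix conventions, interpret graded modules as representations of a poset, and prove two local facts about this poset.

\subsection{Consistent Dimer Models}

We follow~\cite[Section 2]{BS}, over an arbitrary field $\kk$. Paths are composed from left to right, and modules are right modules. Each internal arrow $\alpha$ of $Q$ is completed to a clockwise face by a path $R^{cl}_\alpha$ and to a counter-clockwise face by a path $R^{cc}_\alpha$. A \emph{basic morph} exchanges these two subpaths, and $A$ has as a basis the classes of paths under basic morphs. The sum $t$ of one face-path at each vertex is central in $A$.

The model is \emph{consistent} if for all vertices $a,b$ there is a path $r_{ab}$ such that each path $p$ from $a$ to $b$ is equivalent to $r_{ab}t^{C(p)}$ for a unique $C(p)\geq0$. We use the following consequences, all found in~\cite[Section 2]{BS}. Nonconstant cycles have $C(p)>0$. Proper subpaths of face-paths are minimal, so no face repeats a vertex. Finally, the strand diagram has no self-intersecting strands and no bad lenses.

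Throughout, $Q$ is consistent, has $N$ vertices of which $n\geq3$ lie on the boundary, and has no faces of length two. Every connected positroid on $n\geq3$ elements has such a model; see the last remark of~\cite{BS}.

\subsection{The Covering Poset}

Fix a boundary vertex $u$, and give a path $p$ starting at $a$ the degree $C(r_{ua}p)$. This is a nonnegative grading of $A$ in which $t$ has degree one. Order $\PP=Q_0\times\ZZ$ by setting $(a,m)\leq(b,m')$ if there is a path from $a$ to $b$ of degree $m'-m$. We call $m$ the \emph{height} of $(a,m)$ and write $(a,m)+1=(a,m+1)$. There is a constant $D$ such that $x<y$ whenever the height of $y$ exceeds that of $x$ by at least $D$. Changing $u$ only shifts the heights over each vertex by a constant.

Parallel paths of equal degree are equivalent. Hence graded $A$-modules are representations of $\PP$, and graded $B$-modules are representations of the subposet $\partial\PP$ of points over boundary vertices. Let $P_y$ be the projective representation which is $\kk$ at the points $x\geq y$ and zero elsewhere. For a finitely generated graded $B$-module $M$, let $\beta_{i,y}(M)$ be the multiplicity of $P_y$ in the $i$th term of its minimal projective resolution. Placing $S_u$ at $(u,0)$, we have $\beta_{i,m}(u,v)=\beta_{i,(v,m)}(S_u)$.

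\begin{defn}
Number the vertices $q_1=u,\dots,q_N$ so that $(q_i,0)<(q_j,0)$ implies $i<j$. List $\PP$ by increasing height, using this numbering within each height. A \emph{window} is a set of $N$ consecutive points of the list. The \emph{next window} is obtained by replacing the first point $x$ with $x+1$.
\end{defn}

The list is a linear extension of $\PP$. The points over a face $F$ of length $d$ form a chain, which meets a window in $d$ consecutive points $y_0<\dots<y_{d-1}$. We call the arrows $\alpha_i:y_{i-1}\to y_i$ of $F$, for $0<i<d$, its \emph{forward arrows}. The remaining arrow $\alpha_d$ is its \emph{backward arrow}.

\subsection{Links}

Let $x\in\PP$ lie over $q$. The arrows incident with $q$ are its \emph{spokes}, and the other arrows of the faces at $q$ are its \emph{rim arrows}. A face $F$ at $q$ lifts to a chain $x<z_1<\dots<z_{d-1}<x+1$, which gives a \emph{segment} $Z_F=(z_1\to\dots\to z_{d-1})$. Whenever two faces share a spoke, we glue their segments at the corresponding end. The resulting quiver $Z$ is the \emph{link} of $x$. Its underlying graph is a cycle if $q$ is internal. Otherwise it is a path whose ends are boundary points. Consecutive segments point in opposite directions.

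\begin{lemma}\label{lem:link}
The link of $x$ is the Hasse diagram of the open interval $(x,x+1)$ of $\PP$.
\end{lemma}
\begin{proof}
Two distinct faces cannot share two consecutive arrows, because the strands joining these arrows in the two faces would form a bad lens or a self-intersection. Every return path has at least two arrows. So the only return paths contained in a face-path of $F$ are those of $F$, and a basic morph takes a face-path at $q$ to a face-path at $q$. Therefore every path from $x$ to $x+1$ is a face-path. It follows that each point of $(x,x+1)$ lies on a segment, and that two comparable points lie on a common segment.

It remains to see that $Z\to\PP$ is injective. Suppose that a point lies on the face-paths $ab$ and $a'b'$ of distinct faces $F$ and $F'$, where $a$ and $a'$ end at that point. Then $ab'$ is a face-path, so $a$ or $b'$ has at least two arrows. In the first case $ab'$ bounds $F$, so $b=b'$. In the second it bounds $F'$, so $a=a'$. The common subpath is a single spoke, and hence the two occurrences of the point are glued in $Z$.
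\end{proof}

For a representation $X$ of $Z$, or a complex of them, let $H(Z;X)$ be the total complex of
\[\bigoplus_{z\to z'}X(z)\longrightarrow\bigoplus_zX(z).\]
This is the derived colimit. It is left adjoint to the functor which sends a complex of vector spaces $K$ to the constant diagram $\cn K$. We index complexes homologically, and $X[\delta]$ raises degrees by $\delta$.

A finite interval $I$ in the universal cover of $Z$ gives a string representation $\kk_I$ of $Z$ with basis $I$. An arrow with exactly one endpoint in $I$ is an \emph{inward} or \emph{outward end} of $I$, according as it points into or out of $I$. The displayed map for $\kk_I$ is onto if $I$ has an outward end, and otherwise has a one-dimensional cokernel. Counting dimensions gives
\begin{equation}\label{eq:H}
H(Z;\kk_I)\cong\kk,\quad 0,\quad\text{or}\quad\kk[1]\qquad\text{if $I$ has $0$, $1$, or $2$ outward ends, respectively.}
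\end{equation}

The next lemma is a form of the exactness of the standard resolutions of simple $A$-modules~\cite{Pr}. We include a proof, which works over every field.

\begin{lemma}\label{lem:koszul}
Let $Z$ be the link of $x$, let $p=x+1$, and let $y\in\PP$.
\begin{enumerate}
\item If $x$ is internal and $y\neq p$, then $H\big(Z;P_y/\cn{P_y(x)}\big)\to P_y(p)/P_y(x)$ is a quasi-isomorphism.
\item If $x$ is a boundary point, then $H\big(Z;\cn{P_y(p)}/P_y\big)$ is $\kk$ for $y=p$ and is acyclic otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear unless $y<p$ and $y\not\leq x$, so assume this. Put $U=\{z\in Z:y\leq z\}$, which is closed under successors. By~\eqref{eq:H}, it suffices to show that $U$ is nonempty and connected, and that $U\neq Z$ if $x$ is internal.

The penultimate point of a path from $y$ to $p$ lies in $U$ and is the last point of a segment. Conversely, each point of $U$ is joined within $U$ to the penultimate point of such a path. Any two of these paths differ by basic morphs. A morph which changes the last arrow exchanges two return paths, and these run along the two segments issuing from one point of $U$. Hence $U$ is nonempty and connected.

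Now let $x$ lie over an internal vertex $q$. Since $y\not\leq x$, no path from $y$ to a point $z\in Z$ passes over $q$. So the basic morphs between such paths involve only faces not containing $q$, and all paths from $y$ to $z$ are homotopic in the disk punctured at $q$. If $U=Z$, this makes the loop $Z$ null-homotopic in the punctured disk. This is impossible, as $Z$ winds once around $q$.
\end{proof}

\section{Curves and Flips}\label{sec:curves}

We now define the objects and operations which appear in Theorem~\ref{A}.

\subsection{Graded Curves}

A \emph{chord} of a face is a pair of distinct arrows of that face. A \emph{curve} is a sequence of chords in which consecutive chords lie in the two faces of an internal arrow and meet at a \emph{crossing} of that arrow. The sequence is either cyclic, or begins and ends with crossings of boundary arrows. In other words, a curve is a reduced path in the graph $G$ dual to $Q$. We write $c_q$ for the curve which crosses each spoke of $q$ once and crosses nothing else.

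\begin{defn}
A \emph{grading} of a curve, relative to a window, assigns a \emph{degree} in $\ZZ$ to each crossing. Along a chord joining $\alpha_i$ to $\alpha_j$ with $i<j$, we require the degree at $\alpha_j$ to be one more than the degree at $\alpha_i$ if $\alpha_j$ is forward, and equal to it if $\alpha_j$ is backward. A \emph{multicurve} $\gamma$ is a finite family of graded curves with positive integer weights. Its \emph{length} $|\gamma|$ is its number of crossings. All counts are taken with weights.
\end{defn}

\subsection{Passages and Flips}

Let $x$ be the first point of a window. Let it lie over $q$ and have link $Z$, and let $\ell$ be the number of vertices of $Z$. If $q$ is internal, a closed curve which crosses only spokes of $q$ is called \emph{circular}. On any other curve, a \emph{passage} at $q$ is a maximal run of chords which lie in faces at $q$ and meet at spokes.

A passage sweeps out an interval $I$ in the universal cover of $Z$, and its crossings with rim arrows are the inward and outward ends of $I$. We identify the passage with $I$. It is \emph{essential} if it has either no outward end or two. The grading rule says the following about a passage, for suitable integers $\delta$ and $\delta'$.
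\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
&\text{spokes}&\text{inward ends}&\text{outward ends}\\\hline
\text{window beginning with }x&\delta&\delta&\delta+1\\
\text{window ending with }x+1&\delta'&\delta'-1&\delta'
\end{array}
\end{equation}
In particular, the rim crossings of an essential passage have a common degree, which we call the \emph{degree} of the passage.

\begin{defn}\label{defn:flip}
The \emph{flip} at $q$ turns a multicurve on the window beginning with $x$ into one on the next window. If $q$ is a boundary vertex, the underlying curves do not change. If $q$ is internal, each essential passage $I=[a,b]$ is replaced by the following passage $I'$, which has the same two rim crossings.
\begin{enumerate}
\item If the ends are outward, then $I'=[a,b+\ell]$.
\item If the ends are inward and $|I|>\ell$, then $I'=[a,b-\ell]$.
\item If the ends are inward and $|I|<\ell$, then $I'=[b+1,a+\ell-1]$, whose ends are outward.
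\end{enumerate}
An interval of length $\ell$ is never essential. Crossings with arrows other than spokes keep their degrees. The degrees on the spokes are given by~\eqref{eq:table}, with $\delta'=\delta$ in case (3) and $\delta'=\delta+1$ for all other passages. The degrees on a circular curve are raised by one.
\end{defn}

\begin{defn}\label{defn:surgery}
Suppose that $q$ is a boundary vertex. Let $\gamma$ be a curve which ends on the two boundary spokes of $q$ and crosses each rim arrow at most once. To \emph{reconnect} $\gamma$ at $q$, delete all of its passages at $q$. List the loose ends in their order along $Z$, and join the first to the second, the third to the fourth, and so on, by new passages. Crossings with arrows other than spokes keep their degrees.
\end{defn}

The result is a family of closed curves, possibly empty. The one time we use this operation, we will see that the retained degrees extend to a grading on the next window.

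\subsection{The Conjugate Surface}

Reverse the cyclic order of the edges of $G$ at each counter-clockwise face of $Q$. The resulting ribbon graph thickens to an oriented surface $\Sigma$, the \emph{conjugate surface}. Since $G$ is a spine of $\Sigma$, closed curves in our sense are the nontrivial free homotopy classes of loops on $\Sigma$.

For internal $q$, the faces at $q$ form an annulus in $\Sigma$ around $c_q$. The rim arrows of clockwise faces lie on one side of this annulus and point one way around $Z$. Those of counter-clockwise faces lie on the other side and point the other way. So a passage is essential exactly when it crosses from one side of $c_q$ to the other. The same holds for the closed curves passing a boundary vertex.

Orient an essential passage away from the clockwise side. Its displacement along $Z$, in the direction of the clockwise rim arrows, is $|I|$ if its ends are inward and $-|I|$ if they are outward. In all three cases of Definition~\ref{defn:flip}, this displacement drops by $\ell$. Hence the flip at an internal vertex $q$ acts as the Dehn twist $T_q$ about $c_q$, with the same handedness for every $q$.

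Let $\Phi$ be the composite of the flips at $q_1,\dots,q_N$. On underlying curves it acts as the mapping class
\[\varphi=T_{q_N}\cdots T_{q_1},\]
where $T_q$ is the identity for a boundary vertex $q$.

\section{Calculating Betti Numbers}\label{sec:betti}

We extend a resolution over $B$ to a complex over $A$ and encode its restriction to a window by a multicurve. We then show that moving the window flips the multicurve.

\subsection{Representing Complexes by Curves}

Call a complex $Y$ of graded $A$-modules \emph{standard} if its terms are direct sums of modules $P_y$ and each $Y(x)$ is finite-dimensional. The maps $Y(x)\to Y(x')$ are then injective. The main example is $Y=F_\bullet\otimes_BeA$, where $F_\bullet$ is the minimal resolution of a finitely generated graded $B$-module $M$. In this case $Y(x)$ is quasi-isomorphic to $M(x)$ for each $x\in\partial\PP$.

Fix a window, and let $y_0<\dots<y_{d-1}$ be its points over a face $F$. Let $\DD_F$ be the bounded derived category of representations of this chain, modulo the constant diagrams. For an arrow $\alpha$ of $F$ with endpoints $y<y'$ in the chain, define the graded vector space
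\[V_\alpha(X)=H_*\big(\cone(X(y)\to X(y'))\big).\]
This is a functor on $\DD_F$. The space $V_\alpha(Y)$ is the same for the two faces containing an internal arrow $\alpha$.

The constant representation is both the projective at $y_0$ and the injective at $y_{d-1}$. So $\DD_F$ is equivalent to the derived category of the chain with $y_0$ deleted, by $X\mapsto\cone(\cn{X(y_0)}\to X)$. It is also equivalent to that of the chain with $y_{d-1}$ deleted, by $X\mapsto\cone(X\to\cn{X(y_{d-1})})[-1]$.

In the first model, the indecomposable objects are the shifts of the interval representations $[i,j)$ supported on $y_i,\dots,y_{j-1}$, for $1\leq i<j\leq d$. On $[i,j)$, the functor $V_{\alpha_i}$ gives $\kk$ in degree $0$. The functor $V_{\alpha_j}$ gives $\kk$ in degree $1$ if $j<d$, and in degree $0$ if $j=d$. The other $V_\alpha$ vanish. Thus the indecomposable objects $X_\sigma$ of $\DD_F$ correspond to the graded chords $\sigma$ of $F$.

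\begin{defn}
A multicurve $\gamma$ \emph{represents} $Y$ on a window if there are isomorphisms
\[Y|_F\cong\bigoplus_\sigma X_\sigma^{\oplus w(\sigma)}\quad\text{in }\DD_F,\]
one for each face $F$, with the following property. Here $\sigma$ runs over the occurrences of chords of $\gamma$ in $F$, and $w(\sigma)$ is the weight. Whenever two chords meet at a crossing of $\alpha$, their summands give the same subspace of $V_\alpha(Y)$.
\end{defn}

In this situation $|\gamma|=\sum_\alpha\dim V_\alpha(Y)$. Given $x$ with link $Z$ and $p=x+1$, we consider the complexes of representations of $Z$
\[R=Y|_Z/\cn{Y(x)},\qquad R'=\cn{Y(p)}/Y|_Z.\]
For a face $F$ at $x$, the object $Y|_F$ corresponds to $R|_{Z_F}$ on the window beginning with $x$. It corresponds to $R'[-1]|_{Z_F}$ on the window ending with $p$.

\begin{lemma}\label{lem:glue}
Suppose $\gamma$ represents $Y$ on the window beginning with $x$. Then $R$ is a direct sum of one object $\kk_I[\delta]^{\oplus w}$ for each passage $I$ of weight $w$, and one shifted local system for each circular curve. This decomposition restricts to the given ones on the segments. The same holds for $R'$, with $\delta'$ in place of $\delta$, if $\gamma$ represents $Y$ on the window ending with $p$.
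\end{lemma}
\begin{proof}
We are given isomorphisms $f_F:X_F\to R|_{Z_F}$, where $X_F$ is a sum of shifted interval representations. At a vertex $z$ shared by two segments, they induce a graded isomorphism $X_F(z)\cong X_{F'}(z)$ which matches the summands. Use these isomorphisms to glue the $X_F$ into a graded representation $X$ of $Z$. It has the stated form, since along a passage the gluing maps become identities after a change of basis.

The standard two-term complex computing morphisms between quiver representations gives an exact sequence of morphism spaces in derived categories
\[\Hom_Z(X,R)\to\bigoplus_F\Hom_{Z_F}(X,R)\to\bigoplus_{z\text{ shared}}\Hom_\kk(X(z),R(z)).\]
So the $f_F$ come from one morphism $X\to R$, which is an isomorphism at every vertex. The proof for $R'$ is the same.
\end{proof}

\subsection{Moving the Window}

For a cyclic link $Z$, define the twist functor $\TT X=\cone\big(X\to\cn{H(Z;X)}\big)$, using the unit of the adjunction.

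\begin{lemma}\label{lem:twist}
If $I$ is not essential, then the natural map $\TT\kk_I\to\kk_I[1]$ is an isomorphism. In cases (1) and (2) of Definition~\ref{defn:flip} we have $\TT\kk_I\cong\kk_{I'}[1]$, and in case (3) we have $\TT\kk_I\cong\kk_{I'}$. If $L$ is a local system, then $\TT L\cong L[1]$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:H}. Let $I=[a,b]$ have basis vectors $e_j$. If its ends are inward, then the unit is the map $\kk_I\to\cn\kk$ sending each $e_j$ to $1$. For $|I|<\ell$ this is injective with cokernel $\kk_{I'}$. For $|I|>\ell$ it is surjective, and its kernel is $\kk_{I'}$, embedded by $e_j\mapsto e_j-e_{j+\ell}$.

If the ends are outward, then the unit is a nonzero element of the one-dimensional space $\Ext^1(\kk_I,\cn\kk)$. So $\TT\kk_I=E[1]$, where $E$ is the nonsplit extension. The representation $\kk_{I'}$ maps onto $\kk_I$ in two ways, by restriction to $[a,b]$ and to $[a+\ell,b+\ell]$. The difference of these maps is surjective, with kernel $\cn\kk$ spanned at each vertex by the sum of the basis vectors. This extension does not split, since $H_0(Z;\kk_{I'})=0$. Hence $E\cong\kk_{I'}$.

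Finally, view $L$ as a module over $\Lambda=\kk[\tau^{\pm1}]$, where $\tau$ is the monodromy. The unit is $L\to L\otimes^{\mathbf L}_\Lambda\Lambda/(\tau-1)$. Its cone is $L[1]$, because the ideal $(\tau-1)$ is free of rank one.
\end{proof}

\begin{prop}\label{prop:step}
Let $\gamma$ represent a standard complex $Y$ on the window beginning with $x$, and put $p=x+1$. Suppose that either
\begin{enumerate}
\item $x$ is internal and $P_p$ does not occur in $Y$, or
\item $x$ is a boundary point and $Y(x)\to Y(p)$ is a quasi-isomorphism.
\end{enumerate}
Then the flip of $\gamma$ represents $Y$ on the next window.
\end{prop}
\begin{proof}
With $K=Y(p)/Y(x)$, there is an exact sequence $0\to R\to\cn K\to R'\to0$. In case (1), Lemma~\ref{lem:koszul} applied to each term of $Y$ shows that $H(Z;R)\to K$ is a quasi-isomorphism, so $R'\cong\TT R$. In case (2), $K$ is acyclic, so $R'\cong R[1]$.

Decompose $R$ by Lemma~\ref{lem:glue}. By Lemma~\ref{lem:twist}, we obtain a decomposition of $R'$ into the objects attached to the passages and circular curves of the flip of $\gamma$. Restricting it to the segments gives the required decompositions on the faces at $x$, and these agree along the spokes. We keep the old decompositions on the other faces, whose chains have not changed.

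It remains to compare subspaces at a rim arrow $\alpha$. The connecting map $R'[-1]\to R$ factors through $Y|_Z$. It therefore induces the identity of $V_\alpha(Y)$, and it respects our decompositions. On the summand of an unchanged passage it is an isomorphism, and we transport the decomposition into chords along it. A passage which changes is essential, so its two ends lie on different rim arrows. Each end then accounts for all of $V_\alpha$ of that summand. In both cases the subspace of $V_\alpha(Y)$ attached to each crossing is the same as before.
\end{proof}

\begin{prop}\label{prop:count}
Let $Y=F_\bullet\otimes_BeA$ come from the minimal resolution of $M$. Let $\gamma$ represent $Y$ on the window ending with a point $p$ over a boundary vertex $v$, and assume that $c_v$ is not a component of $\gamma$. Then $\beta_{i,p}(M)$ is the number of essential passages of $\gamma$ at $v$ of degree $i-1$.
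\end{prop}
\begin{proof}
By Lemma~\ref{lem:koszul}, the complex $H(Z;R')$ is quasi-isomorphic to the complex of multiplicity spaces of $P_p$ in $Y$. The latter has zero differential by minimality. Now decompose $R'$ by Lemma~\ref{lem:glue} and apply~\eqref{eq:H}. A summand $\kk_I[\delta']$ contributes in degree $\delta'$ if $I$ has no outward end, and in degree $\delta'+1$ if it has two. Otherwise it contributes nothing. Every passage has a rim crossing, and by~\eqref{eq:table} each contribution lies one degree above that crossing.
\end{proof}

\subsection{Simple Modules}

Begin on the window ending with $(u,0)$, with the arc $c_u$ in degree $0$. We call the move which brings the point $(q,m)$ into the window \emph{step $(q,m)$}. At step $(u,1)$ we reconnect at $u$, and at every other step we flip.

\begin{thm}\label{thm:simple}
This procedure is well defined. For each boundary vertex $v$ and each $m\geq0$ with $(v,m)\neq(u,0)$, the number $\beta_{i,m}(u,v)$ equals the number of essential passages of degree $i-1$ at $v$ immediately after step $(v,m)$.
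\end{thm}
\begin{proof}
Let $Y$ come from the minimal resolution $F_\bullet$ of $S_u$, and put $x=(u,0)$. We show that the multicurve represents $Y$ at every stage. The formula then follows from Proposition~\ref{prop:count}. Its hypothesis holds because the multicurve is an arc ending next to $u\neq v$ before step $(u,1)$, and is closed afterwards.

On the first window, $Y$ is $\kk$ at $x$ and zero elsewhere, so $c_u$ represents it. The complex $Y$ is acyclic at all boundary points other than $x$. Hence Proposition~\ref{prop:step} covers every step except $(u,1)$, which we now treat.

Let $Z$ be the link of $x$. The complex $F_{\geq1}[-1]$ resolves the constant representation of the poset $\{y\in\partial\PP:y>x\}$. Therefore $R[-1](z)$ computes the homology of the order complex of $\{y\in\partial\PP:x<y\leq z\}$. By Lemma~\ref{lem:link}, this poset has a greatest element if $z$ is a boundary point. Otherwise it is a disjoint union of at most two chains, one on each side of $z$.

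Let $C_1,\dots,C_r$ be the connected components of the poset $Z\cap\partial\PP$, in their order along $Z$. Let $I_j\subseteq Z$ be the set of points lying weakly above some point of $C_j$. It is an interval without outward ends, and it meets no other component. The previous paragraph gives
\[R[-1]\cong\kk_{I_1}\oplus\dots\oplus\kk_{I_r},\qquad Y|_Z\cong\cone\big(\kk_{I_1}\oplus\dots\oplus\kk_{I_r}\to\cn\kk\big),\]
where the map is the sum of the inclusions. By Lemma~\ref{lem:glue} and the Krull--Schmidt theorem, the $I_j$ are the passages of our arc at $u$.

The intervals $I_1$ and $I_r$ contain the two ends of $Z$. The right end of $I_j$ and the left end of $I_{j+1}$ both lie between $C_j$ and $C_{j+1}$, and they point in opposite directions. So each rim arrow is crossed at most once, and these two ends form one of the pairs in Definition~\ref{defn:surgery}. Either $I_j$ and $I_{j+1}$ are separated by a nonempty gap, or they overlap in a single sink of $Z$. In both cases let $J_j$ be the interval between the two ends, which is the gap or the sink.

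The gaps make up the cokernel of the displayed map, and the sinks make up its kernel. Representations of $Z$ form a hereditary category, so $Y|_Z$ is a direct sum of shifts of $\kk_{J_1},\dots,\kk_{J_{r-1}}$. Since $Y(x+1)$ is acyclic, we have $R'\cong Y|_Z[1]$. Its summands are thus the passages created by reconnecting. The subspaces at the rim arrows match automatically, because $\dim V_\alpha(Y)\leq1$ there. Hence the reconnected multicurve is graded and represents $Y$ on the next window.
\end{proof}

\begin{example}
Let $Q$ have boundary vertices $1,2,3,4$ and one internal vertex $0$. Writing $ab$ for an arrow $a\to b$, let its arrows be $01,03,20,40,12,32,34,14$. This is the uniform positroid of type $(2,4)$. Take $u=1$ and the order $1,2,4,0,3$.

The arc $c_1$ crosses $12,01,14$ in degree $0$. Steps $(2,0)$ and $(4,0)$ each find one essential passage of degree $0$, giving the two arrows out of $1$. Step $(0,0)$ twists the arc into $14,01,20,03,40,01,12$, all in degree $1$. At step $(3,0)$, the passage $20,03,40$ gives the relation between the two boundary paths from $1$ to $3$. Reconnecting joins $20$ to $40$ through $01$. This produces $c_0$, and it gives the relation between the two face-paths at $1$. From then on the curve is $c_0$, each boundary step contributes one generator, and each round raises all degrees by two. The Betti numbers are $1,2,2,2,\dots$.
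\end{example}

\subsection{Arbitrary Graded Modules}

We use the following consequence of the classification of representations of nets~\cite[Section 4.2]{HKK}. Suppose that finitely many finite-dimensional vector spaces each carry two finite filtrations. Suppose also that the subquotients of all these filtrations are matched in pairs by given isomorphisms. Then each space is a direct sum of subspaces which split both filtrations, with each subspace lying in a single subquotient of each, such that the isomorphisms carry summands onto summands.

\begin{prop}\label{prop:general}
Let $M$ be a finitely generated graded $B$-module, and let $Y$ come from its minimal resolution. For large $m_0$, there is a multicurve $\gamma$ of closed curves which represents $Y$ on $Q_0\times\{m_0\}$. Its successive flips represent $Y$ on all later windows. Hence they compute $\beta_{i,p}(M)$, as in Proposition~\ref{prop:count}, for all $p$ of height greater than $m_0$.
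\end{prop}
\begin{proof}
Since $M$ is finitely generated over $\kk[t]$, all maps $M(x)\to M(x')$ are bijective from some height $m_0$ onwards. So $V_\alpha(Y)=0$ for boundary arrows $\alpha$, and Proposition~\ref{prop:step} applies at all later steps. It remains to find $\gamma$.

For each face, choose a decomposition $Y|_F\cong\bigoplus_\sigma X_\sigma\otimes U_\sigma$ over the distinct graded chords $\sigma$. For $i<d$, the chords with an end of degree $\delta$ on $\alpha_i$ form a chain
\[[i-1,i)[\delta-1]\to\dots\to[1,i)[\delta-1]\to[i,d)[\delta]\to\dots\to[i,i+1)[\delta].\]
The maps are inclusions, a connecting map, and surjections. For $i=d$ the chain is $[d-1,d)[\delta]\to\dots\to[1,d)[\delta]$. Each composite in such a chain is an isomorphism on $V_{\alpha_i}$. It vanishes on every other $V_\alpha$, since the two chords have no other arrow in common.

The final segments of the chain filter the degree $\delta$ part of $V_{\alpha_i}(Y)$, with subquotients $U_\sigma$. Thus each graded piece of each $V_\alpha(Y)$ has two filtrations, one from each face, and the two ends of each chord match the subquotients in pairs.

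Apply the result quoted above. It gives a decomposition of each $U_\sigma$ and a new splitting of each filtration. The new splitting differs from the old one by the identity plus a strictly triangular map. By adding maps from the chains above to the identity of $Y|_F$, we realize these changes at all arrows of $F$ simultaneously. The resulting endomorphism is invertible, because the functors $V_\alpha$ detect isomorphisms in $\DD_F$. The new summands agree across every internal arrow. They link up into closed graded curves, which we weight by the dimensions of the summands.
\end{proof}

\section{Describing Poincar\'e Series}\label{sec:series}

We now apply results on the iteration of free group automorphisms and of surface homeomorphisms to the multicurves of Section~\ref{sec:betti}.

\subsection{Rationality}

We use the completely split train track maps of Feighn--Handel, in the following form~\cite[Section 4]{FH}; see also~\cite[Fact 1.35]{HM}. Every outer automorphism of a free group of finite rank at least two has a positive power represented by a map of graphs $f:\Gamma\to\Gamma$ with the properties below. Here $f_\#$ means applying $f$ and then reducing.
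\begin{itemize}
\item For each circuit $\gamma$ and all large $m$, the circuit $f_\#^m(\gamma)$ is a concatenation of paths called \emph{terms}. The map $f_\#$ acts term by term without cancellation, and it takes each term to a nonempty concatenation of terms.
\item Each term is an edge, one of finitely many connecting paths, a path fixed by $f_\#$, or an \emph{exceptional path} $Ew^j\overline{E'}$. In the last case $E$ and $E'$ are edges, $f_\#(w)=w$, $f(E)=Ew^d$, and $f(E')=E'w^{d'}$ with $d\neq d'$.
\end{itemize}

\begin{lemma}\label{lem:rational}
Let $\gamma$ be an oriented closed graded curve, and let $\omega$ be a finite reduced path in $G$. Let $h_m(z)$ be the sum of $z^\delta$ over the occurrences of $\omega$ in $\Phi^m\gamma$, where $\delta$ is the degree of the first crossing. Then $\sum_mh_m(z)s^m$ is rational. The same holds if the round of flips defining $\Phi$ starts at any other window.
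\end{lemma}
\begin{proof}
Put $\mathbb F=\pi_1(G)$. If $\mathbb F$ has rank at most one, then $\Phi$ only shifts the degrees of $\gamma$, and the claim is clear. Otherwise, by treating residue classes of $m$ separately and discarding finitely many $m$, we may replace $\Phi$ by a power and $\gamma$ by an iterate. So assume that $\varphi$ is represented by a map $f$ as above, and that $\gamma$ is a concatenation of terms.

\emph{Step 1: a substitution.} Only finitely many terms occur in $\gamma$ or in the image of an edge or connecting path. All other terms in the iterates of $\gamma$ are iterates of finitely many exceptional paths. Each application of $f_\#$ adds $d-d'$ to the exponent $j$, so eventually $j$ has the sign of $d-d'$. From that point on, spell the exceptional path with three new letters, $E$, $w^{\pm1}$ and $\overline{E'}$. Let the first be sent to $Ew^{d-d'}$, and let the other two be fixed. Take the finitely many remaining terms as letters also.

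We obtain a finite alphabet of paths, a substitution $\theta$ which erases no letter, and a cyclic word $\xi$ such that $\theta^m(\xi)$ spells $\varphi^m\gamma$ in $\Gamma$ without cancellation. Moreover, in the universal cover, the word $\theta(a)$ begins at a point obtained from the $f$-image of the beginning of $a$ by following a path depending only on the letter $a$. This path is $w^{-d'}$ for the new letters $w^{\pm1}$ and $\overline{E'}$, and it is trivial for all others.

\emph{Step 2: degrees are local.} A \emph{line} is an oriented bi-infinite reduced path in the universal cover of $G$. Lines are topologized as pairs of distinct ends of $\mathbb F$, so that containing a given edge is an open and closed condition. The gradings of a line differ by constants. Enumerate the edges of the cover, and \emph{normalize} each line by giving degree zero to the first edge which it contains. Translation by an element of $\mathbb F$ changes the normalization by a locally constant function of the line.

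The same is true of each flip, lifted to the cover. Indeed, if a line has a crossing which is not on a spoke, then this crossing keeps its degree, for that line and all nearby ones. Otherwise the line covers a circular curve. Nearby lines then follow it for more than $\ell$ steps, and their degrees there rise by one. So the claim holds for $\Phi$ as well.

\emph{Step 3: a linear recursion.} Consider the periodic bi-infinite words given by the $\theta^m(\xi)$, with one position marked. Let $\Omega$ be their closure in the compact space of marked bi-infinite words. It is preserved by the shift. It is also preserved by $\theta$, if we mark the first letter of the image of the marked letter. Fix a lift of each vertex of $\Gamma$, and let the marked letter begin at such a lift. Then each $\eta\in\Omega$ determines a pair of ends of $\mathbb F$, and hence a line $L(\eta)$ depending continuously on $\eta$.

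Shifting $\eta$ translates $L(\eta)$ by an element of $\mathbb F$ which depends only on the marked letter. By Step 1, applying $\theta$ has the effect of $\varphi$ followed by such a translation. By Step 2, both operations change the normalized grading by locally constant functions on $\Omega$.

Choose an equivariant map $\psi$ from the edges of the cover of $G$ to the vertices of the cover of $\Gamma$. Assign an occurrence of $\omega$ with first edge $\epsilon$ to the letter which contains the point closest to $\psi(\epsilon)$ on the path spelled by $\eta$. Letters are taken to be half-open. Since $\psi$ is a quasi-isometry of trees, that point is within a bounded distance of $\psi(\epsilon)$. So only finitely many edges $\epsilon$ can be assigned to the marked letter. The sum $c(\eta)$ of $z^\delta$ over the occurrences assigned to it, in the normalized grading, is therefore locally constant.

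By compactness, there is a $\rho$ such that all of these functions depend only on the letters within distance $\rho$ of the mark. At each position of $\theta^m(\xi)$, the grading of $\Phi^m\gamma$ exceeds the normalized one by some integer $a$. For each word of length $2\rho+1$, sum $z^a$ over the positions at which that word is centered. This defines a vector $\mathbf v_m$, and $h_m$ is a fixed linear function of it. Since $\theta$ erases nothing, the neighborhood of a letter determines the neighborhoods of the letters in its image. It also determines the changes in $a$. Hence $\mathbf v_{m+1}=\mathbf M\mathbf v_m$ for a fixed matrix $\mathbf M$ over $\ZZ[z^{\pm1}]$, which proves rationality. Nothing in the argument depends on the starting window.
\end{proof}

\begin{thm}\label{thm:rational}
Let $M$ be a finitely generated graded $B$-module. For each boundary vertex $v$, the series $\sum_{i,m}\beta_{i,(v,m)}(M)z^is^m$ is rational in $z$ and $s$. The series $\sum_i\beta_i(M)z^i$ is rational in $z$.
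\end{thm}
\begin{proof}
The link of a boundary point is a finite path, so there are only finitely many possible essential passages at $v$. The first claim follows from Proposition~\ref{prop:general} and Lemma~\ref{lem:rational}, as the small values of $m$ contribute a Laurent polynomial.

Each power of $z$ occurs with only finitely many powers of $s$. Write the series as a fraction in lowest terms. If the denominator vanished identically at $s=1$, then so would the numerator, and $s-1$ would divide both. We may therefore set $s=1$ and sum over $v$.
\end{proof}

\subsection{Growth}

By the Nielsen--Thurston classification, a power of $\varphi$ decomposes into pseudo-Anosov components, Dehn twists and identity maps. Let $\gamma$ be a closed curve. If $\gamma$ can be homotoped off all pseudo-Anosov components, then $|\varphi^m\gamma|=O(m)$. Otherwise $|\varphi^m\gamma|^{1/m}$ converges to the largest dilatation of $\varphi$ on a component which $\gamma$ cannot avoid. See~\cite{FLP} and the introduction of~\cite{Le}.

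Let $b_m(M)=\sum_{i,v}\beta_{i,(v,m)}(M)$ be the number of generators of height $m$ in the resolution of $M$.

\begin{thm}\label{thm:growth}
Let $M$ be a finitely generated graded $B$-module.
\begin{enumerate}
\item Either $\beta_i(M)$ is eventually a quasi-polynomial in $i$ of degree at most one, or $\limsup_i\beta_i(M)^{1/i}>1$.
\item The second case occurs for some $M$ if and only if $\varphi$ has a pseudo-Anosov component. If $\lambda$ is the largest dilatation of such a component, then $\limsup_m\big(\sum_ub_m(S_u)\big)^{1/m}=\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
We write $\kappa$ for various positive constants. For large $m$, let $\gamma_m$ be the multicurve of Proposition~\ref{prop:general} on $Q_0\times\{m\}$, so that $\gamma_{m+1}=\Phi\gamma_m$. We claim that
\begin{equation}\label{eq:compare}
b_m(M)\leq\kappa\,|\gamma_{m-1}|\qquad\text{and}\qquad|\gamma_m|\leq\kappa\big(b_m(M)+\dots+b_{m-D}(M)\big).
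\end{equation}
The first inequality follows from Proposition~\ref{prop:count}, as a flip multiplies length by a bounded factor. For the second, $V_\alpha(Y)$ is the homology of $Y(y')/Y(y)$ for two points $y<y'$ of height $m$. This complex has a basis indexed by the generators lying weakly below $y'$ but not weakly below $y$. Their heights lie between $m-D$ and $m$.

Next we compare height with homological degree. By minimality, a generator of $F_i$ lies at the top of a chain of $i+1$ points of $\partial\PP$ carrying generators. So its height is at least $i/n-\kappa$. On the other hand, suppose that $p$ is high and that all generators of $F_i$ lie weakly below $p-1$. Then the kernel of the differential on $F_i$ has the same value at $p-1$ as at $p$, so $F_{i+1}$ has no generator at $p$. By induction, the generators of $F_i$ have height at most $\kappa(i+1)$. Thus
\begin{equation}\label{eq:sums}
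\sum_{m\leq j/n-\kappa}b_m(M)\ \leq\ \sum_{i\leq j}\beta_i(M)\ \leq\sum_{m\leq\kappa(j+1)}b_m(M).
\end{equation}

If $|\gamma_m|$ grows exponentially, then so does the middle sum. Otherwise $|\gamma_m|=O(m)$, and the middle sum is $O(j^2)$. A rational power series with integer coefficients of polynomial growth has its poles at roots of unity, by the theorems of Fatou and Kronecker. So Theorem~\ref{thm:rational} shows that $\beta_i(M)$ is eventually a quasi-polynomial, necessarily of degree at most one. This proves (1). It also proves that exponential growth requires a pseudo-Anosov component, and that the limit superior in (2) is at most $\lambda$.

For the reverse inequality, let $q=q_j$ be internal. Let $M_q$ be the restriction of $P_{(q,0)}$ to $\partial\PP$, with minimal resolution $F_\bullet$, and put
\[Y=\cone\big(F_\bullet\otimes_BeA\to P_{(q,0)}\big).\]
This standard complex is acyclic at every boundary point. On the window ending with $(q,0)$ it is $\kk$ at that point and zero elsewhere, so $c_q$ represents it there. By Proposition~\ref{prop:step}, its curve on $Q_0\times\{m\}$ is $\varphi^mc'_q$, where $c'_q=T_{q_N}\cdots T_{q_{j+1}}c_q$. The second inequality of~\eqref{eq:compare} applies to this curve and $M_q$ for large $m$, with the same proof. The module $M_q$ has a projective submodule with finite-dimensional quotient. So the horseshoe lemma gives
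\begin{equation}\label{eq:faces}
|\varphi^mc'_q|\leq\kappa\sum_u\sum_{|m'-m|\leq\kappa}b_{m'}(S_u)\qquad\text{for large }m.
\end{equation}

Now $\varphi$ is also the product of the Dehn twists about the curves $c'_q$, taken in the opposite order. A nonperipheral simple closed curve in a pseudo-Anosov component is not fixed by $\varphi$, so it meets some $c'_q$ essentially. Choosing a component of dilatation $\lambda$, we find a $q$ for which $|\varphi^mc'_q|^{1/m}\to\lambda$. Then~\eqref{eq:faces} and~\eqref{eq:sums} complete the proof of (2).
\end{proof}

\begin{example}\label{ex:flower}
For $s\geq3$, take internal vertices $o,a_1,\dots,a_s$ and boundary vertices $g_1,h_1,\dots,g_s,h_s$ in cyclic order. For each $j$ modulo $s$ and each $h\in\{h_{j-1},h_j\}$, take the triangular faces
\[o\to a_j\to h\to o\qquad\text{and}\qquad a_j\to h\to g_j\to a_j.\]
Up to rotation and reflection there is only one strand. It crosses
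\[h_{j-1}g_j,\quad g_ja_j,\quad a_jh_j,\quad h_jo,\quad oa_{j+1},\quad a_{j+1}h_{j+1},\quad h_{j+1}g_{j+1}.\]
From this list one sees that there are no bad configurations, and that the permutation is the one given in the introduction.

The curves $c_{a_j}$ are pairwise disjoint, and each meets $c_o$ once. So $\varphi$ is conjugate to $T_o\prod_jT_{a_j}$. We apply Thurston's construction~\cite[Theorem 14.1]{FM} to a neighborhood of these curves. It assigns to this product the matrix
\[\begin{pmatrix}1&\sqrt s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\sqrt s&1\end{pmatrix},\]
of trace $2-s$. For $s\geq5$ the product is pseudo-Anosov on that neighborhood, with $\lambda+\lambda^{-1}=s-2$.

For $s=4$ the matrix is parabolic, so there is no pseudo-Anosov component, and all Betti numbers are $O(i)$. A conjugate of the same matrix gives the action on the span of $[c_o]$ and $\sum_j[c_{a_j}]$ in $H_1(\Sigma;\mathbb R)$. The classes $[c'_q]$ span $H_1(\Sigma;\mathbb R)$, so some $|\varphi^mc'_q|$ grows linearly. By~\eqref{eq:faces} and~\eqref{eq:sums}, some simple module has unbounded Betti numbers. Hence the bound on the degree in Theorem~\ref{thm:growth} is attained.
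\end{example}

\end{document}
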